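\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ta}{\langle\mathbf{a}\rangle}
\newcommand{\tb}{\langle\mathbf{b}\rangle}

\begin{document}

\title[Blow-up for a system with two memories]{Blow-up for a system of heat equations with two memories and two diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $p,q>1$ for which the system
$$
(\partial_t^{\alpha_1}+\cL_1)u=v^p,\qquad(\partial_t^{\alpha_2}+\cL_2)v=u^q,\qquad x\in\R^N,\;t>0,
$$
has global solutions starting from two nontrivial nonnegative data. Here $\partial_t^{\alpha_i}$ is the Caputo derivative of order $\alpha_i\in(0,1)$, and $\cL_i$ is a L\'evy operator that behaves like $(-\Delta)^{\beta_i/2}$, $0<\beta_i\le2$, at large scales. The four orders are arbitrary. The answer is an explicit necessary and sufficient condition, which covers all the critical cases.

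The main obstacle is that the two species spread at different rates. We overcome it by keeping the time scale and the length scale independent. Rescaled test functions from below, and subordination from above, then lead to the same pair of integral inequalities in two real variables.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when the weakly coupled system
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
(\partial_t^{\alpha_1}+\cL_1)u=v^p,\qquad & x\in\R^N,\;t>0,\\
(\partial_t^{\alpha_2}+\cL_2)v=u^q,\qquad & x\in\R^N,\;t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{array}\right.
\end{equation}
has nonnegative solutions defined for all times. We take $N\ge1$, $p,q>1$, and nonnegative data in $X=L^1(\R^N)\cap L^\infty(\R^N)$. Each species has its own memory, given by a Caputo derivative
$$
\partial_t^\alpha w(t)=\frac1{\Gamma(1-\alpha)}\,\partial_t\int_0^t\frac{w(s)-w(0)}{(t-s)^\alpha}\,ds,\qquad 0<\alpha<1.
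$$
It also has its own diffusion,
$$
\cL_iw(x)=-\nu_i\Delta w(x)+\frac12\int_{\R^N}\big(2w(x)-w(x+z)-w(x-z)\big)\mathcal J_i(z)\,dz,
$$
with $\nu_i\ge0$ and $\mathcal J_i$ nonnegative and even. Let $G^i_\tau$ be the heat kernel of $\partial_\tau+\cL_i$. We assume that $\cL_i$ has order $\beta_i\in(0,2]$ at large scales, in the following sense:
\begin{equation}\label{L1}\tag{L1}
\nu_ir^{-2}+\int_{\R^N}\min\{1,|z|^2/r^2\}\mathcal J_i(z)\,dz\le Cr^{-\beta_i}\qquad\text{for }r\ge1,
\end{equation}
\begin{equation}\label{L2}\tag{L2}
\|G^i_\tau\|_\infty\le C\tau^{-N/\beta_i}\qquad\text{for }\tau\ge1.
\end{equation}
The model is $\cL_i=(-\Delta)^{\beta_i/2}$, the Laplacian included. Both conditions also hold for a sum of such operators, with $\beta_i$ the smallest order. They hold as well for radial L\'evy kernels comparable to $|z|^{-N-\beta_i}$ at infinity, $\beta_i<2$, and bounded below near the origin by $c|z|^{-N-\epsilon}$ for some $\epsilon>0$; see the Appendix of \cite{FdP}. Solutions are understood in the mild sense, and a solution is \emph{global} if it exists and is bounded on every finite time interval.

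\

{\sc Earlier results}

For the single equation $u_t-\Delta u=u^p$, Fujita \cite{Fujita} discovered that the exponent $1+2/N$ separates a range in which all positive solutions blow up from a range in which the small ones are global. The exponent becomes $1+\beta/N$ for the fractional Laplacian \cite{Sugitani}. A Caputo derivative does not change it, but moves it to the side of global existence; see Zhang and Sun \cite{ZS} and Cort\'azar, Quir\'os and Wolanski \cite{CQW}. Ferreira and de Pablo \cite{FdP} treated a single equation with general kernels in time and space, and found that the exponent is dictated by the tail of the spatial kernel.

For the classical system $u_t-\Delta u=v^p$, $v_t-\Delta v=u^q$, with $pq>1$, Escobedo and Herrero \cite{EH} proved that nontrivial global solutions exist if and only if
$$
\frac N2>\frac{\max\{p,q\}+1}{pq-1}.
$$
Sufficient conditions for blow-up with two different fractional Laplacians and no memory appear in \cite{GK,VM}. A system with partial diffusions has been settled very recently in \cite{Majdoub}.

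System \eqref{system}, with fractional Laplacians and four orders, was considered in 2005 by Kirane, Laskri and Tatar \cite{KLT}, who gave a condition for nonexistence. The case of two Laplacians and $\alpha_1=\alpha_2$ was studied in \cite{ZSL}. For two Laplacians and $\alpha_1\ne\alpha_2$, Bashir, Alsaedi, Berbiche and Kirane \cite{BABK} gave conditions on the dimension ensuring global existence, and others ensuring blow-up. To our knowledge, no necessary and sufficient condition is known for \eqref{system} when the orders differ. The species then spread over distances $t^{\alpha_1/\beta_1}$ and $t^{\alpha_2/\beta_2}$, and in general there is no scaling that suggests the answer.

We give such a condition here. Put $k_i=\alpha_i/\beta_i$, and label the equations so that $k_1\le k_2$; thus $u$ is the slower species. Let $k_0=0$ and $\theta=k_1/k_2\in(0,1]$. For $j=0,1,2$ define
\begin{equation}\label{gd}
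\begin{array}{l}
\gamma_j=(q-1)(1+Nk_j)-q\min\{\alpha_1,\beta_1k_j\},\\[1mm]
\delta_j=(p-1)(1+Nk_j)-p\beta_2k_j.
\end{array}
\end{equation}
The initial data enter through the numbers
\begin{equation}\label{sigma}
\sigma_1=\min\{\alpha_1,p\alpha_2\},\qquad\sigma_2=\min\{\alpha_2,q\alpha_1\},
\end{equation}
$$
\xi_0=1-\sigma_1,\qquad\eta_0=1-\sigma_2,\qquad\eta_*=\max\{\eta_0,\,q\xi_0-\gamma_1\}.
$$
The coupling enters through three affine functions,
$$
\begin{array}{c}
\Lambda_1(\eta)=q(p\eta-\delta_1)-\gamma_1,\qquad\Lambda_2(\eta)=q(p\eta-\delta_2)-\gamma_2,\\[1mm]
\Lambda_3(\eta)=q\theta(p\eta-\delta_2)-\gamma_1.
\end{array}
$$
Everything is decided by the closed interval, possibly empty,
$$
\cF=\{\eta\ge\eta_*:\ \Lambda_j(\eta)\le\eta\ \text{ for }j=1,2,3\}.
$$
When $\cF$ is reduced to $\{\eta_*\}$, we say that the system is \emph{resonant} if one of the following conditions holds:
\begin{itemize}
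\item[(R1)] $q(N-\beta_1)=N$ and $q\alpha_1\le\alpha_2$;
\item[(R2)] $p(N-\beta_2)=N$, $p\alpha_2\le\alpha_1$ and $\eta_0=q\xi_0-\gamma_1$;
\item[(R3)] $\theta<1$ and $\Lambda_j(\eta_*)=\eta_*$ for at least two values of $j$.
\end{itemize}

\begin{teo}\label{main}
Let $N\ge1$, $p,q>1$, $0<\alpha_i<1$, $0<\beta_i\le2$, and assume \eqref{L1} and \eqref{L2}.
\begin{itemize}
\item If $\cF$ is empty, or if $\cF=\{\eta_*\}$ and the system is resonant, then every solution of \eqref{system} with $u_0\not\equiv0$ and $v_0\not\equiv0$ blows up in finite time.
\item In all other cases, the solution is global and bounded whenever $\|u_0\|_X+\|v_0\|_X$ is small enough.
\end{itemize}
\end{teo}

The condition is explicit. Let
\begin{equation}\label{etabar}
\bar\eta_j=\frac{\gamma_j+q\delta_j}{pq-1},\quad j=1,2,
\end{equation}
be the fixed points of $\Lambda_1,\Lambda_2$, and let $\bar\eta=\min\{\bar\eta_1,\bar\eta_2\}$. Then $\cF\ne\emptyset$ if and only if $\eta_*\le\bar\eta$ and $\Lambda_3(\eta)\le\eta$ holds at one of the two points $\eta_*,\bar\eta$.

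The number $\eta$ plays the role of the growth rate of $\int_0^t\!\int u^q$. The memory of the data forces $\eta\ge\eta_*$. The functions $\Lambda_1$ and $\Lambda_2$ measure the feedback of the coupling at the distances $t^{k_1}$ and $t^{k_2}$. The third one measures a delayed feedback: the reaction $v^p$ that takes place at time $t^\theta$ and distance $t^{k_1}$ is stored by the slow species, and still acts at time $t$.

For a common spatial order the theorem gives the following.

\begin{cor}\label{corol}
Let $\beta_1=\beta_2=\beta$ and $n=N/\beta$. Consider data with $u_0\not\equiv0$ and $v_0\not\equiv0$.
\begin{itemize}
\item If $\alpha_1=\alpha_2$, global solutions exist if and only if $n\ge\frac{\max\{p,q\}+1}{pq-1}$.
\item If $\alpha_1<\alpha_2$, $\alpha_1\le1/2$ and $n\ge1$, global solutions exist when
\begin{equation}\label{explicit}
\min\{\alpha_2,\,q\alpha_1,\,(q-1)n\alpha_1\}>\max_{j=1,2}\Big\{\frac{q(\alpha_1+p\alpha_j)}{pq-1}-n\alpha_j\Big\},
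\end{equation}
and do not exist when the opposite strict inequality holds.
\end{itemize}
\end{cor}

So the orders of the memories, which do not affect the critical exponent of a single equation, do move the critical curve of the system. Memory has a second effect. The curve changes if one of the data vanishes identically, so the assumption that both are nontrivial cannot be removed from Theorem~\ref{main}; see Section~\ref{sec-examples}.

Our method comes from \cite{FdP}, where the two nonlocal operators are handled together by two devices. For blow-up, the equation is tested with a rescaled function on which the operator acts, up to an inequality, as a multiplication. This goes back to Kaplan \cite{Kaplan}; see also \cite{MP,ZS}. For existence, the fundamental pair is subordinated to the heat kernel without memory. What we add is to leave the time $t$ and the length $r$ unrelated in both devices. Hardy's inequality on one side, and rearrangements on the other, then produce the same inequalities for two functions of $(t,r)$. They agree up to constants, and this allows us to decide the critical cases.

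\

{\sc Plan of the paper}

Section~\ref{sec-pair} contains the estimates for the fundamental pair. Section~\ref{sec-basic} introduces mild solutions and the test functions. The two halves of Theorem~\ref{main} are proved in Sections~\ref{sec-bup} and~\ref{sec-global}. The first uses only \eqref{L1} and the second only \eqref{L2}. Section~\ref{sec-examples} discusses examples, vanishing data, and the case in which one species has no memory. An elementary integral is estimated in Appendix~\ref{app}.

We write $c$ and $C$ for positive constants independent of $t$ and $r$, whose values may vary from line to line.

\section{The fundamental pair}\label{sec-pair}

In this section we deal with a single operator $\partial_t^\alpha+\cL$ and omit the index $i$. We put $k=\alpha/\beta$ and
$$
\lambda(t,r)=\max\{t^{-\alpha},r^{-\beta}\},\qquad t,r\ge1.
$$
This quantity measures the size of the operator on functions that vary over times $t$ and lengths $r$.

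\subsection{Subordination}

The mild solution of $(\partial_t^\alpha+\cL)w=f$, $w(0)=w_0$, is
\begin{equation}\label{duhamel}
w(t)=Z_t*w_0+\int_0^tY_{t-s}*f(s)\,ds.
\end{equation}
The fundamental pair is given by the subordination formulas
$$
Z_t=\int_0^\infty G_\tau\Psi_1(t,\tau)\,d\tau,\qquad Y_t=\int_0^\infty G_\tau\Psi_2(t,\tau)\,d\tau,
$$
$$
\Psi_1(t,\tau)=t^{-\alpha}\Phi(\tau t^{-\alpha}),\qquad\Psi_2(t,\tau)=\alpha\tau t^{-1-\alpha}\Phi(\tau t^{-\alpha});
$$
see \cite{Bazhlekova} and \cite[Section 2]{FdP}. The Wright function $\Phi$ is a bounded probability density on $(0,\infty)$ which decays faster than any exponential \cite[Appendix F]{Mainardi}. In particular $(1+z)\Phi(z)\le Ce^{-z}$. Since $\int_0^t\Psi_2(s,\tau)\,ds=\int_{\tau t^{-\alpha}}^\infty\Phi$, we obtain
\begin{equation}\label{wright}
t^\alpha\Psi_1(t,\tau)+t\sup_{t/2\le s\le t}\Psi_2(s,\tau)+\int_0^t\Psi_2(s,\tau)\,ds\le Ce^{-\tau t^{-\alpha}}.
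\end{equation}
The kernels $Z_t$ and $Y_t$ are nonnegative and even, with masses $1$ and $\ell(t)=t^{\alpha-1}/\Gamma(\alpha)$. If $m$ is the symbol of $\cL$ and $\star$ denotes convolution in time, their Fourier transforms satisfy
\begin{equation}\label{volterra}
\widehat Z+m\,\ell\star\widehat Z=1,\qquad\widehat Y+m\,\ell\star\widehat Y=\ell.
\end{equation}

\subsection{Estimates at every length scale}

For a bounded $f\ge0$ with decreasing rearrangement $f^*$, and for $r>0$, let
$$
[f]_r=\sup_{|E|=r^N}\frac1{r^N}\int_Ef=\frac1{r^N}\int_0^{r^N}f^*.
$$
This is the classical function $f^{**}$ evaluated at $r^N$; see \cite[Chapter 2]{BS}. Norms built on rearrangements were used for a single equation with memory in \cite{Kojima}.

The quantity $[f]_r$ is nonincreasing in $r$ and tends to $\|f\|_\infty$ as $r\to0$. It is subadditive in $f$, and it does not increase under convolution with a probability measure. Moreover, $f^*(r^N)\le[f]_r$ gives
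\begin{equation}\label{power}
[f^\kappa]_r\le\frac N{r^N}\int_0^r[f]_\rho^\kappa\,\rho^{N-1}\,d\rho,\qquad\kappa>1.
\end{equation}
Our majorants will have the form
$$
S_\omega h(r)=\int_r^\infty\Big(\frac\rho r\Big)^\omega h(\rho)\,\frac{d\rho}\rho\quad\text{for }r\ge1,\qquad S_\omega h(r)=S_\omega h(1)\quad\text{for }r<1,
$$
where $0\le\omega<N$ and $h\ge0$ is defined on $[1,\infty)$.

\begin{lema}\label{lem-power}
Let $\kappa>1$ and $\kappa\omega<\omega'<N$. If $[f]_r\le S_\omega h(r)$ for all $r>0$, then
$$
[f^\kappa]_r\le CS_{\omega'}h_\kappa(r)\quad\text{for all }r>0,\qquad h_\kappa(r)=\frac1{r^N}\int_1^rh(\rho)^\kappa\rho^{N-1}\,d\rho.
$$
\end{lema}

\begin{proof}
H\"older's inequality gives $(S_\omega h)^\kappa\le CS_{\omega'}(h^\kappa)$. By \eqref{power} and Fubini's theorem, for $r\ge1$,
$$
[f^\kappa]_r\le\frac C{r^N}\int_0^rS_{\omega'}(h^\kappa)(\rho)\rho^{N-1}\,d\rho\le\frac C{r^N}\int_1^\infty h(\rho)^\kappa\rho^{N-1}\min\{1,r/\rho\}^{N-\omega'}d\rho.
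$$
Now write $\min\{1,r/\rho\}^{N-\omega'}=(N-\omega')\int_{\max\{r,\rho\}}^\infty(r/z)^{N-\omega'}dz/z$ and exchange the integrals again. The last term is then a multiple of $S_{\omega'}h_\kappa(r)$. For $r<1$ the middle term has the same value as for $r=1$.
\end{proof}

\begin{prop}\label{prop-linear}
Assume \eqref{L2}. Let $w$ be given by \eqref{duhamel} with $w_0,f\ge0$, and fix $t\ge1$. Suppose that $[f(s)]_r\le S_\omega(h(s,\cdot))(r)$ for all $r>0$ and $0<s\le t$. Put
$$
H(\rho)=\frac{\|w_0\|_X}{t^\alpha\rho^N}+\sup_{t/2\le s\le t}h(s,\rho)+\frac1t\int_0^th(s,\rho)\,ds.
$$
Then
\begin{equation}\label{lin1}
[w(t)]_r\le CS_\omega\big(H/\lambda(t,\cdot)\big)(r),\qquad r>0.
\end{equation}
If in addition $\omega<\beta$, then for $r\ge1$ and $r_*=\max\{r,t^k\}$,
\begin{equation}\label{lin2}
[w(t)]_r\le C\int_r^\infty\frac{H(\rho)}{\lambda(t,\rho)}\max\{1,\rho/r_*\}^\omega\,\frac{d\rho}\rho.
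\end{equation}
For $r<1$, $[w(t)]_r$ is bounded by the right-hand side of \eqref{lin2} at $r=1$.
\end{prop}

\begin{proof}
Let $g\ge0$, $\tau\ge1$, $\rho=\tau^{1/\beta}$ and $M=g^*(\rho^N)$. We have $M\le[g]_\rho$ and $\|(g-M)_+\|_1\le\rho^N[g]_\rho$. Therefore \eqref{L2} gives $\|G_\tau*g\|_\infty\le C[g]_\rho$. We also have $[G_\tau*g]_r\le[g]_r$ for all $\tau$. Hence, if $[g]_r\le\mathsf g(r)$ for a function $\mathsf g$ that is constant on $(0,1]$, then
$$
[G_\tau*g]_r\le C\mathsf g(\max\{r,\tau^{1/\beta}\})\qquad\text{for all }r,\tau>0.
$$
We insert this in \eqref{duhamel}, noting that $[w_0]_r\le C\|w_0\|_XS_\omega(\rho^{-N})(r)$. We use the first term of \eqref{wright} for the datum, the second for $s<t/2$, and the third for $s>t/2$. The result is
\begin{equation}\label{resolvent}
[w(t)]_r\le C\int_0^\infty e^{-\tau t^{-\alpha}}S_\omega H(\max\{r,\tau^{1/\beta}\})\,d\tau.
\end{equation}
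The right-hand side is constant for $r\le1$. For $r\ge1$ the integral equals $\int_r^\infty H(\rho)J(\rho)\,d\rho/\rho$, where
$$
J(\rho)=\int_0^{\rho^\beta}e^{-\tau t^{-\alpha}}\Big(\frac\rho{\max\{r,\tau^{1/\beta}\}}\Big)^\omega d\tau\le\frac{(\rho/r)^\omega}{\lambda(t,\rho)}.
$$
This proves \eqref{lin1}, and also \eqref{lin2} when $r\ge t^k$. If $\omega<\beta$ we have as well
$$
J(\rho)\le\rho^\omega\int_0^{\rho^\beta}e^{-\tau t^{-\alpha}}\tau^{-\omega/\beta}\,d\tau\le\frac{C\max\{1,\rho/t^k\}^\omega}{\lambda(t,\rho)},
$$
which proves \eqref{lin2} when $r<t^k$.
\end{proof}

\section{Basic theory for the system}\label{sec-basic}

Let $(Z^i_t,Y^i_t)$ be the fundamental pair of $\partial_t^{\alpha_i}+\cL_i$, and let $\lambda_i(t,r)=\max\{t^{-\alpha_i},r^{-\beta_i}\}$.

\begin{defi}
A solution of \eqref{system} in $(0,t_0)$ is a pair of nonnegative functions, bounded in $\R^N\times(0,t_1)$ for every $t_1<t_0$, such that
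\begin{equation}\label{mild}
\begin{array}{l}
\displaystyle u(t)=Z^1_t*u_0+\int_0^tY^1_{t-s}*v^p(s)\,ds,\\[3mm]
\displaystyle v(t)=Z^2_t*v_0+\int_0^tY^2_{t-s}*u^q(s)\,ds.
\end{array}
\end{equation}
It is global if $t_0=\infty$.
\end{defi}

The nonlinearities are locally Lipschitz and the masses of $Y^i_t$ are locally integrable in time. So the contraction argument used for a single equation in \cite{CQW,FdP} gives a unique maximal solution, which is either global or becomes unbounded in finite time. To prove blow-up we only have to rule out global solutions.

We use the test functions
$$
\varphi_t(s)=(1-s/t)_+,\qquad\psi_r(x)=\psi(x/r),\qquad\psi(x)=e^{-\sqrt{1+|x|^2}}.
$$
They are nondecreasing in $t$ and in $r$, respectively. Double integrals without limits are taken over $\R^N\times(0,t)$. In the next lemma we again omit the index $i$.

\begin{lema}\label{lem-test}
Assume \eqref{L1}. Let $w$ be given by \eqref{duhamel}, with $w_0$ and $f$ nonnegative and bounded, and let $\mu>1$. For all $t,r\ge1$,
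$$
t^{1-\alpha}\int_{\R^N}w_0\psi_r+\iint f\varphi_t^\mu\psi_r\le C\lambda(t,r)\iint w\,\varphi_t^{\mu-1}\psi_r.
$$
\end{lema}

\begin{proof}
We have $|D^2\psi|\le C\psi$ and $\psi(x+z)\le e^{|z|}\psi(x)$. Using Taylor's formula for $|z|\le r$, and positivity for $|z|>r$, we get
$$
2\psi_r(x)-\psi_r(x+z)-\psi_r(x-z)\le C\psi_r(x)\min\{1,|z|^2/r^2\}.
$$
Hence $\cL\psi_r\le Cr^{-\beta}\psi_r$ by \eqref{L1}. Also $\cL\psi_r\in L^1(\R^N)$.

By \eqref{volterra}, the identities
$$
Z*\psi_r=\psi_r-\ell\star(Z*\cL\psi_r),\qquad Y*\psi_r=\ell\,\psi_r-\ell\star(Y*\cL\psi_r)
$$
hold in $L^1(\R^N)$ at each positive time. The kernels are even, so \eqref{duhamel} yields
$$
\int_{\R^N}(w(s)-w_0)\psi_r=(\ell\star g)(s),\qquad g(s)=\int_{\R^N}\big(f(s)\psi_r-w(s)\cL\psi_r\big).
$$
The function $\varphi^*=\frac{\Gamma(\mu+1)}{\Gamma(\mu+1-\alpha)}t^{-\alpha}\varphi_t^{\mu-\alpha}$ satisfies $\int_s^t\ell(s'-s)\varphi^*(s')\,ds'=\varphi_t^\mu(s)$. Multiplying the previous identity by $\varphi^*$ and integrating, we find
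$$
\iint w_0\varphi^*\psi_r+\iint f\varphi_t^\mu\psi_r=\iint w\,(\varphi^*\psi_r+\varphi_t^\mu\cL\psi_r).
$$
To conclude, note that $\int_0^t\varphi^*=ct^{1-\alpha}$ and $\varphi^*\le Ct^{-\alpha}\varphi_t^{\mu-1}$.
\end{proof}

Both halves of the proof lead to the same two operators. They act on positive functions of $(t,r)\in[1,\infty)^2$ by
$$
\begin{array}{ll}
\displaystyle\cT_1Q(t,r)=\int_1^t\!\!\int_1^r(K_1Q^p)(s,\rho)\,\frac{d\rho}\rho\frac{ds}s,\qquad&K_1=(tr^N)^{1-p}\lambda_2^{-p},\\[4mm]
\displaystyle\cT_2P(t,r)=\int_1^t\!\!\int_1^r(K_2P^q)(s,\rho)\,\frac{d\rho}\rho\frac{ds}s,\qquad&K_2=(tr^N)^{1-q}\lambda_1^{-q}.
\end{array}
$$
The numbers in \eqref{gd} are the decay rates of these weights along three curves:
\begin{equation}\label{rays}
K_1(t,t^{k_j})=t^{-\delta_j},\qquad K_2(t,t^{k_j})=t^{-\gamma_j},\qquad j=0,1,2.
\end{equation}
Observe that $\delta_1=\delta_0$ if and only if $p(N-\beta_2)=N$, and that $\gamma_1=\gamma_0$ if and only if $q(N-\beta_1)=N$. Also $\gamma_1<\gamma_2$ if $\theta<1$. Finally, \eqref{sigma} gives $\sigma_1\le p\sigma_2$ and $\sigma_2\le q\sigma_1$. More precisely,
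\begin{equation}\label{ray0}
\begin{array}{ll}
p\eta_0-\delta_0=1-p\sigma_2\le\xi_0,\quad&\text{with equality if and only if }p\alpha_2\le\alpha_1,\\[1mm]
q\xi_0-\gamma_0=1-q\sigma_1\le\eta_0,\quad&\text{with equality if and only if }q\alpha_1\le\alpha_2.
\end{array}
\end{equation}

\section{Blow-up}\label{sec-bup}

Throughout this section we assume \eqref{L1}, and $(u,v)$ is a global solution with $u_0\not\equiv0$ and $v_0\not\equiv0$. Constants may depend on the data. Fix $\mu=\max\{p',q'\}$, where $p',q'$ are the conjugate exponents. For $t,r\ge1$ define
$$
\begin{array}{l}
\displaystyle P(t,r)=t^{1-\alpha_1}\int_{\R^N}u_0\psi_r+\iint v^p\varphi_t^\mu\psi_r,\\[3mm]
\displaystyle Q(t,r)=t^{1-\alpha_2}\int_{\R^N}v_0\psi_r+\iint u^q\varphi_t^\mu\psi_r.
\end{array}
$$
These functions are finite, positive, and nondecreasing in each variable.

\begin{prop}\label{prop-lower}
For all $t,r\ge1$,
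\begin{equation}\label{pointwise}
P\ge cK_1Q^p,\qquad Q\ge cK_2P^q,
\end{equation}
\begin{equation}\label{integral}
P\ge c\,\cT_1Q,\qquad Q\ge c\,\cT_2P.
\end{equation}
\end{prop}

\begin{proof}
We prove the inequalities for $Q$; those for $P$ are symmetric. Let $\epsilon=(q-1)/2$ and
$$
\chi_{t,r}(x,s)=(s/t)^\epsilon\min\{|x|/r,1\}^\epsilon.
$$
By Lemma~\ref{lem-test} and H\"older's inequality,
$$
\begin{aligned}
(P/\lambda_1)^q&\le C\Big(\iint u\,\varphi_t^{\mu-1}\psi_r\Big)^q\\
&\le C\Big(\iint u^q\chi_{t,r}\varphi_t^\mu\psi_r\Big)\Big(\iint\chi_{t,r}^{-1/(q-1)}\varphi_t^{\mu-q'}\psi_r\Big)^{q-1}.
\end{aligned}
$$
The last integral is a finite multiple of $tr^N$. Thus
\begin{equation}\label{hardy}
K_2(t,r)P(t,r)^q\le C\iint u^q\chi_{t,r}\varphi_t^\mu\psi_r.
\end{equation}
Since $\chi_{t,r}\le1$ for $s\le t$, this gives \eqref{pointwise}.

Next we write \eqref{hardy} at $(t',r')$ and integrate over $[1,t]\times[1,r]$ with respect to $\frac{dt'}{t'}\frac{dr'}{r'}$, as in the usual proof of Hardy's inequality. We have
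$$
\int_s^t(s/t')^\epsilon\varphi_{t'}^\mu(s)\,\frac{dt'}{t'}\le\frac1\epsilon\,\varphi_t^\mu(s)
$$
and
$$
\int_0^r\min\{|x|/r',1\}^\epsilon\psi_{r'}(x)\,\frac{dr'}{r'}=\int_{|x|/r}^\infty\min\{z,1\}^\epsilon e^{-\sqrt{1+z^2}}\,\frac{dz}z\le C\psi_r(x).
$$
Therefore $\cT_2P\le C\iint u^q\varphi_t^\mu\psi_r\le CQ$.
\end{proof}

We now restrict these inequalities to the curves $r=t^{k_j}$. Let $P_j(t)=P(t,t^{k_j})$ and $Q_j(t)=Q(t,t^{k_j})$. By \eqref{rays} and \eqref{pointwise},
\begin{equation}\label{onrays}
P_j\ge ct^{-\delta_j}Q_j^p,\qquad Q_j\ge ct^{-\gamma_j}P_j^q,\qquad j=0,1,2.
\end{equation}
The definitions give $P_0\ge ct^{1-\alpha_1}$ and $Q_0\ge ct^{1-\alpha_2}$. Using \eqref{onrays} with $j=0$, and then with $j=1$, we get
\begin{equation}\label{sources}
P(t,r)\ge ct^{\xi_0},\qquad Q(t,r)\ge ct^{\eta_0},\qquad Q_1(t)\ge ct^{\eta_*}.
\end{equation}
Combining the two inequalities in \eqref{onrays} gives, with the notation \eqref{etabar},
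\begin{equation}\label{ceiling}
Q_1(t)\le Ct^{\bar\eta_1},\qquad Q_1(t)\le Q_2(t)\le Ct^{\bar\eta_2}.
\end{equation}
Finally, $(t^\theta)^{k_2}=t^{k_1}$, so $P_1(t)\ge P_2(t^\theta)$ by monotonicity in time. Hence
\begin{equation}\label{delay}
Q_1(t)\ge ct^{-\gamma_1}P_2(t^\theta)^q\ge ct^{-\gamma_1-q\theta\delta_2}Q_1(t^\theta)^{pq}.
\end{equation}

\begin{teo}\label{teo-sub}
If there is a global solution with $u_0\not\equiv0$ and $v_0\not\equiv0$, then $\cF\ne\emptyset$.
\end{teo}

\begin{proof}
Let $\eta=\liminf_{t\to\infty}\log Q_1(t)/\log t$. By \eqref{sources} and \eqref{ceiling}, $\eta_*\le\eta\le\min\{\bar\eta_1,\bar\eta_2\}$. Thus $\Lambda_1(\eta)\le\eta$ and $\Lambda_2(\eta)\le\eta$. Taking logarithms in \eqref{delay} gives $\Lambda_3(\eta)\le\eta$.
\end{proof}

\begin{teo}\label{teo-res}
If $\cF=\{\eta_*\}$ and the system is resonant, there is no global solution with $u_0\not\equiv0$ and $v_0\not\equiv0$.
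\end{teo}

\begin{proof}
Suppose there is one. We first claim that
\begin{equation}\label{bounded}
Q_1(t)\le Ct^{\eta_*}.
\end{equation}
Since $\cF$ contains no point to the right of $\eta_*$, some $\Lambda_j$ with slope larger than $1$ fixes $\eta_*$. If $j=1$ or $j=2$, the claim is \eqref{ceiling}.

If $j=3$, then $pq\theta>1$. By \eqref{delay}, a suitable constant multiple $z(t)$ of $t^{-\eta_*}Q_1(t)$ satisfies $z(t)\ge z(t^\theta)^{pq}$. If $z(t_0)>1$ for some $t_0>1$, then $\log z(t_0^{\theta^{-l}})\ge(pq)^l\log z(t_0)$ for every integer $l\ge1$. But \eqref{ceiling} bounds the left-hand side by $C\theta^{-l}$, which is impossible since $pq\theta>1$. So $z\le1$ for $t>1$, and the claim follows.

We now show that each resonance produces an extra logarithm for large $t$.

\smallskip
\underline{\sc Case (R1)}. In the region $1\le\rho\le s^{k_1}$ we have $K_2(s,\rho)=s^{-\gamma_0}$. By \eqref{ray0}, $q\xi_0-\gamma_0=\eta_0=\eta_*$, so $K_2P^q\ge cs^{\eta_*}$ there. We integrate over the part of this region with $t/2\le s\le t$. Then \eqref{integral} gives $Q_1(t)\ge ct^{\eta_*}\log t$, contradicting \eqref{bounded}.

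\smallskip
\underline{\sc Case (R2)}. In the same region $K_1(s,\rho)=s^{-\delta_0}$, and $K_1Q^p\ge cs^{p\eta_0-\delta_0}=cs^{\xi_0}$. Hence $P_1(t)\ge ct^{\xi_0}\log t$. Since $q\xi_0-\gamma_1=\eta_*$, \eqref{onrays} gives $Q_1(t)\ge ct^{\eta_*}(\log t)^q$, again a contradiction.

\smallskip
\underline{\sc Case (R3)}. Put
$$
g=p\eta_*-(p-1),\qquad h=p\beta_2-(p-1)N,\qquad E_j=p\eta_*-\delta_j=g+hk_j,
$$
for $j=1,2$. In the region $\Omega=\{s^{k_1}\le\rho\le s^{k_2}\}$ we have $Q(s,\rho)\ge Q_1(s)\ge cs^{\eta_*}$. Therefore
\begin{equation}\label{middle}
K_1Q^p\ge cs^g\rho^h\qquad\text{in }\Omega.
\end{equation}

Suppose first that $\Lambda_1$ and $\Lambda_3$ fix $\eta_*$. Then $E_1=\theta E_2$, that is, $g=0$. Let $r=t^{k_1}$. The rectangle $t^\theta\le s\le(r/2)^{1/k_1}$, $r/2\le\rho\le r$, lies in $\Omega$. Integrating \eqref{middle} over it gives $P_1(t)\ge ct^{E_1}\log t$. Then $Q_1(t)\ge ct^{\eta_*}(\log t)^q$, which contradicts \eqref{bounded}.

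Suppose now that $\Lambda_2$ fixes $\eta_*$, together with $\Lambda_1$ or $\Lambda_3$. By \eqref{pointwise}, \eqref{middle} and monotonicity, we have two lower bounds in $\Omega$:
$$
P(s,\rho)\ge cs^g\rho^h,\qquad P(s,\rho)\ge P_2(\rho^{1/k_2})\ge c\rho^{E_2/k_2}.
$$
The weight $K_2$ is a monomial in $\Omega$, so each of them bounds $K_2P^q$ from below by a multiple of a monomial in $(s,\rho)$. Both monomials equal $s^{\Lambda_2(\eta_*)}$ on $\rho=s^{k_2}$. On $\rho=s^{k_1}$, the first equals $s^{\Lambda_1(\eta_*)}$ and the second equals $s^{\Lambda_3(\eta_*)}$. So one of them equals $s^{\eta_*}$ on both curves, and hence in all of $\Omega$.

Integrating over $\Omega\cap\{t/2\le s\le t\}$ we obtain $Q_2(t)\ge ct^{\eta_*}\log t$. This contradicts \eqref{ceiling}, because $\bar\eta_2=\eta_*$.
\end{proof}

\section{Global solutions}\label{sec-global}

In this section we assume \eqref{L2}. We show that the inequalities \eqref{integral}, with arbitrary constants, are also sufficient for global existence. Then we solve them.

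\subsection{From envelopes to solutions}

\begin{defi}
An envelope is a pair $(P,Q)$ of positive functions on $[1,\infty)^2$ such that:
\begin{itemize}
\item[(E1)] $\log P$ and $\log Q$ are Lipschitz functions of $(\log t,\log r)$, and they do not depend on $r$ for $r\ge t^{k_2}$;
\item[(E2)] $P\ge ct^{1-\alpha_1}$ and $Q\ge ct^{1-\alpha_2}$;
\item[(E3)] $\cT_1Q\le CP$ and $\cT_2P\le CQ$.
\end{itemize}
\end{defi}

\begin{teo}\label{teo-env}
If there is an envelope, then the solution of \eqref{system} is global and bounded whenever $\|u_0\|_X+\|v_0\|_X$ is small enough.
\end{teo}

\begin{proof}
Fix $\omega>0$ with $2q\omega<\min\{N,\beta_2\}$. For $t\ge1$ define
$$
A=\frac P{tr^N\lambda_1},\qquad B=\frac Q{tr^N\lambda_2},\qquad U(t,\cdot)=S_\omega(A(t,\cdot)),\qquad V(t,\cdot)=S_0(B(t,\cdot)).
$$
For $0<t<1$ we give these four functions their values at $t=1$. Note that $K_2P^q=tr^NA^q$ and $K_1Q^p=tr^NB^p$. By (E1), $A$ and $B$ are multiples of $r^{-N}$ for $r\ge t^{k_2}$.

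Let $(u,v)$ be nonnegative functions such that
\begin{equation}\label{ball}
[u(t)]_r\le\varepsilon U(t,r),\qquad[v(t)]_r\le\varepsilon V(t,r)\qquad\text{for all }t,r>0.
\end{equation}
Let $(\tilde u,\tilde v)$ be the right-hand sides of \eqref{mild}. We show that $(\tilde u,\tilde v)$ also satisfies \eqref{ball} if $\varepsilon$ and the data are small.

\smallskip
\underline{\sc Step 1}. \emph{The fast species.} By Lemma~\ref{lem-power},
$$
[u^q(s)]_r\le C\varepsilon^qS_{2q\omega}(h(s,\cdot))(r),\qquad h(s,\rho)=\frac1{\rho^N}\int_1^\rho A(s,z)^qz^{N-1}\,dz.
$$
By (E1), the values of $h$ at comparable times are comparable. So for $t\ge1$, using (E3) and (E1),
$$
\sup_{t/2\le s\le t}h(s,\rho)+\frac1t\int_0^th(s,\rho)\,ds\le\frac Ct\int_1^{2t}h(s,\rho)\,ds=\frac{C\,\cT_2P(2t,\rho)}{t\rho^N}\le\frac{CQ(t,\rho)}{t\rho^N}.
$$
By (E2) we also have $t^{-\alpha_2}\rho^{-N}\le CQ/(t\rho^N)$. Then \eqref{lin2} gives, for $r\ge1$ and $r_*=\max\{r,t^{k_2}\}$,
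$$
[\tilde v(t)]_r\le C(\|v_0\|_X+\varepsilon^q)\int_r^\infty B(t,\rho)\max\{1,\rho/r_*\}^{2q\omega}\,\frac{d\rho}\rho.
$$
For $\rho\ge r_*$ the function $B(t,\cdot)$ is a multiple of $\rho^{-N}$, and $2q\omega<N$. So the last integral is at most $CV(t,r)$. Hence
\begin{equation}\label{vtilde}
[\tilde v(t)]_r\le C(\|v_0\|_X+\varepsilon^q)V(t,r)
\end{equation}
for $t\ge1$ and all $r>0$.

For $t<1$, $V(t,r)$ is a multiple of $\max\{1,r\}^{-N}$. The bound above, taken at $t=1$, shows that $[u^q(s)]_r\le C\varepsilon^q\max\{1,r\}^{-N}$ for $s\le1$. Since $Z^2_t$ has mass $1$ and the mass of $Y^2_t$ is integrable on $(0,1)$, \eqref{vtilde} holds for these times too.

\smallskip
\underline{\sc Step 2}. \emph{The slow species.} We apply Lemma~\ref{lem-power} to $v^p$, now with exponents $0$ and $\omega$. We repeat the argument of Step 1, using $\cT_1Q\le CP$ and \eqref{lin1} in place of \eqref{lin2}. This gives
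$$
[\tilde u(t)]_r\le C(\|u_0\|_X+\varepsilon^p)U(t,r)\qquad\text{for all }t,r>0.
$$
Since $p,q>1$, we can choose first $\varepsilon$ and then the data so small that $(\tilde u,\tilde v)$ satisfies \eqref{ball}.

\smallskip
\underline{\sc Step 3}. \emph{Conclusion.} The Picard iterates starting from $(0,0)$ increase and satisfy \eqref{ball}. By monotone convergence their limit satisfies \eqref{mild} and \eqref{ball}. Letting $r\to0$ we get $\|u(t)\|_\infty\le\varepsilon U(t,1)$ and $\|v(t)\|_\infty\le\varepsilon V(t,1)$.

It remains to bound these two quantities. By (E1) and (E3), $K_2P^q(t,r)\le C\,\cT_2P(2t,2r)\le CQ(t,r)$. That is, $A^q\le C\lambda_2B$. In the same way $B^p\le C\lambda_1A\le CA$. Hence $A^{pq-1}\le C\lambda_2^p$ and $B^{pq-1}\le C\lambda_2$. For $r\le t^{k_2}$ we have $\lambda_2=r^{-\beta_2}$, so
$$
A\le Cr^{-\beta_2/q},\qquad B\le Cr^{-\beta_2/(pq-1)}.
$$
Beyond $t^{k_2}$ both functions decay like $r^{-N}$. Since $\omega<\min\{N,\beta_2/q\}$, the functions $U(t,1)$ and $V(t,1)$ are bounded in $t$.
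\end{proof}

\subsection{Construction of envelopes}

We pass to the variables $T=\log t$ and $R=\log r$. The operators $\cT_1,\cT_2$ become integrals over $[0,T]\times[0,R]$ with respect to Lebesgue measure. Divide the quadrant into the sectors
$$
\Sigma_0=\{0\le R\le k_1T\},\quad\Sigma_1=\{k_1T\le R\le k_2T\},\quad\Sigma_2=\{R\ge k_2T\ge0\}.
$$
If $\theta=1$, then $\Sigma_1$ has no interior and is to be ignored.

The functions $\log K_1$ and $\log K_2$ are linear on each sector, with values $-\delta_j$ and $-\gamma_j$ at $(1,k_j)$. On $\Sigma_2$ they are strictly decreasing in $R$. For $j=0,1$, the \emph{edge values} of a linear function on $\Sigma_j$ are its values at $(1,k_j)$ and $(1,k_{j+1})$.

A triple $\mathbf a=(a_0,a_1,a_2)$ is called \emph{monotone} if
$$
0<a_0\le a_1\le a_2,\qquad\theta a_2\le a_1.
$$
We denote by $\ta$ the continuous function that is linear on $\Sigma_0$ and on $\Sigma_1$, takes the value $a_j$ at $(1,k_j)$, and equals $a_2T$ on $\Sigma_2$. Explicitly,
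$$
\ta=a_0T+\frac{a_1-a_0}{k_1}R\ \text{ on }\Sigma_0,\qquad\ta=\frac{a_1-\theta a_2}{1-\theta}T+\frac{a_2-a_1}{k_2-k_1}R\ \text{ on }\Sigma_1.
$$
Thus $\ta$ is nondecreasing in each variable, and $a_0T\le\ta\le a_2T$. Both partial derivatives are positive on $\Sigma_0$ if $a_0<a_1$, and on $\Sigma_1$ if $\theta a_2<a_1<a_2$.

\begin{prop}\label{prop-super}
If $\cF$ contains a point $\eta>\eta_*$, there is an envelope.
\end{prop}

\begin{proof}
Let $a_0=1-(1-\epsilon)\sigma_1$ and $b_0=1-(1-\epsilon)\sigma_2$. We take $\epsilon>0$ so small that $b_0\le\eta$ and $qa_0-\gamma_1\le\eta$. Define
$$
a_1=\max\{a_0,\,p\eta-\delta_1,\,\theta(p\eta-\delta_2)\},\qquad a_2=\max\{a_1,\,p\eta-\delta_2\},\qquad b_1=b_2=\eta.
$$
The triples $\mathbf a$ and $\mathbf b$ are monotone, and
$$
pb_j-\delta_j\le a_j,\qquad qa_j-\gamma_j\le b_j,\qquad j=0,1,2.
$$
For $j=0$ this follows from $\sigma_1\le p\sigma_2$ and $\sigma_2\le q\sigma_1$. For $j=1,2$ it follows from $\eta\in\cF$ and $\gamma_1\le\gamma_2$. By linearity on each sector,
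$$
K_1e^{p\tb}\le e^{\ta},\qquad K_2e^{q\ta}\le e^{\tb}
$$
everywhere, and the left-hand sides decay exponentially in $R$ on $\Sigma_2$.

Take $L$ with $(p-1)L\ge2$ and $(q-1)L\ge2$, and set
$$
P=(1+T)^{-L}e^{\ta},\qquad Q=(1+T)^{-L}e^{\tb}.
$$
Condition (E1) is clear. Condition (E2) holds because $a_0>1-\alpha_1$ and $b_0>1-\alpha_2$. Integrating first in the second variable,
$$
\cT_1Q\le C\int_0^T(1+T')^{1-pL}e^{\ta(T',R)}\,dT'.
$$
For $T'\le a_0T/(2a_2)$ we have $\ta(T',R)\le\ta(T,R)-a_0T/2$. In the rest of the interval $T'$ is comparable to $T$, and $\ta(T',R)\le\ta(T,R)$. Therefore
$$
\cT_1Q\le C\big((1+T)^2e^{-a_0T/2}+(1+T)^{2-pL}\big)e^{\ta}\le CP.
$$
The bound $\cT_2P\le CQ$ is obtained in the same way.
\end{proof}

When $\cF=\{\eta_*\}$ there is no room for a logarithmic factor, and the integrals must be estimated without any loss. This is the role of Lemma~\ref{lem-sector} in the Appendix.

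\begin{prop}\label{prop-crit}
If $\cF=\{\eta_*\}$ and the system is not resonant, there is an envelope.
\end{prop}

\begin{proof}
Write $\eta=\eta_*$ and $E_0=p\eta_0-\delta_0$. For $j=1,2$ let $E_j=p\eta-\delta_j$ and $M_j=(\eta+\gamma_j)/q$. Then $E_0\le\xi_0\le M_1$ and
\begin{equation}\label{three}
E_1\le M_1,\qquad E_2\le M_2,\qquad\theta E_2\le M_1.
\end{equation}
Equality in these three inequalities means, respectively, that $\Lambda_1$, $\Lambda_2$ or $\Lambda_3$ fixes $\eta$. At least one equality holds, because $\cF$ is a single point.

\smallskip
\underline{\sc Step 1}. \emph{Choice of $P$ and $Q$.} If $\theta=1$, put $a_1=a_2=M_1=E_1$. If $\theta<1$, then $M_1<M_2$, and exactly one equality holds in \eqref{three} since (R3) fails. We choose as follows:
\begin{itemize}
\item if $E_1=M_1$, take $a_1=M_1$ and $a_2$ slightly larger than $\max\{a_1,E_2\}$;
\item if $E_2=M_2$, take $a_2=M_2$ and $a_1$ slightly smaller than $M_1$;
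\item if $\theta E_2=M_1$, take $a_1=M_1$ and $a_2=E_2$.
\end{itemize}
In every case $0<a_1\le a_2$, $\theta a_2\le a_1$, and $E_j\le a_j\le M_j$ for $j=1,2$. Also, $a_1=E_1$ only if $E_1=M_1$. When $\theta<1$ we have in addition
\begin{equation}\label{strict1}
\theta a_2<a_1<a_2\quad\text{or}\quad E_1<a_1,
\end{equation}
\begin{equation}\label{strict2}
a_1<M_1\quad\text{or}\quad a_2<M_2.
\end{equation}

Fix $0<\epsilon<\min\{\xi_0,\eta_0,1-1/p,1-1/q\}$. If $a_1\le\xi_0$, put $a_0=a_1$. If $a_1>\xi_0$, put $a_0=\max\{E_0,\epsilon\}$. In this second situation, since $qE_0-\gamma_0=1-pq\sigma_2<\eta_0$,
\begin{equation}\label{a0}
E_0\le a_0<a_1,\qquad qa_0-\gamma_0<\eta_0.
\end{equation}

To choose $\mathbf b$ we distinguish two cases.
\begin{itemize}
\item Case I: $\eta=\eta_0$. We take $\mathbf b=(\eta,\eta,\eta)$.
\item Case II: $\eta>\eta_0$. Then $M_1=\xi_0$, so $a_1\le\xi_0$. We take $\mathbf b=(b_0,\eta,\eta)$ with $b_0=\max\{q\xi_0-\gamma_0,\epsilon\}$. Since $p(q\xi_0-\gamma_0)-\delta_0=1-pq\sigma_1<\xi_0$,
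\begin{equation}\label{b0}
b_0\le\eta_0<\eta,\qquad pb_0-\delta_0<\xi_0.
\end{equation}
\end{itemize}
Both triples are monotone. We define
$$
P=t^{\xi_0}+e^{\ta},\qquad Q=t^{\eta_0}+e^{\tb}.
$$
These functions satisfy (E1) and (E2). To check (E3), we bound $Q^p$ and $P^q$ by a constant times the sum of the powers of their two terms. We then apply Lemma~\ref{lem-sector} to each term on each sector. Note that $t^{\xi_0}$ corresponds to the monotone triple $(\xi_0,\xi_0,\xi_0)$.

\smallskip
\underline{\sc Step 2}. \emph{The bound $\cT_1Q\le CP$.} On $\Sigma_1\cup\Sigma_2$ we have $Q\le2t^\eta$. The exponent of $K_1t^{p\eta}$ has edge values $E_1\le a_1$ and $E_2\le a_2$ on $\Sigma_1$. So the lemma applies with the triple $\mathbf a$ on $\Sigma_2$, and also on $\Sigma_1$ thanks to \eqref{strict1}.

On $\Sigma_0$, in Case I, the edge values are $E_0$ and $E_1$. If $a_1>\xi_0$, the lemma applies with $\mathbf a$, by \eqref{a0}. If $a_1\le\xi_0$, both edge values are at most $\xi_0$, and the lemma applies with $(\xi_0,\xi_0,\xi_0)$ unless $E_0=E_1=\xi_0$.

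In that exceptional situation $a_1=E_1$, so $M_1=E_1=\xi_0$, that is, $\eta_0=q\xi_0-\gamma_1$. Moreover $\delta_0=\delta_1$, and $p\alpha_2\le\alpha_1$ by \eqref{ray0}. This is (R2), which is excluded.

On $\Sigma_0$, in Case II, the two terms of $Q$ give the edge values
$$
(E_0,\ p\eta_0-\delta_1)\qquad\text{and}\qquad(pb_0-\delta_0,\ E_1).
$$
All four are at most $\xi_0$. In the first pair $p\eta_0-\delta_1<E_1\le\xi_0$. In the second, $pb_0-\delta_0<\xi_0$ by \eqref{b0}. So the lemma applies to both terms with $(\xi_0,\xi_0,\xi_0)$.

\smallskip
\underline{\sc Step 3}. \emph{The bound $\cT_2P\le CQ$.} We always apply the lemma with the triple $\mathbf b$. On $\Sigma_1$ the two terms of $P$ give the edge values
$$
(q\xi_0-\gamma_1,\ q\xi_0-\gamma_2)\qquad\text{and}\qquad(qa_1-\gamma_1,\ qa_2-\gamma_2).
$$
All four are at most $\eta$, and this already settles $\Sigma_2$. If $\theta<1$, each pair contains a value smaller than $\eta$, by $\gamma_1<\gamma_2$ and by \eqref{strict2}. This settles $\Sigma_1$.

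On $\Sigma_0$ the term $t^{\xi_0}$ gives the edge values $q\xi_0-\gamma_0\le b_0$ and $q\xi_0-\gamma_1\le\eta$. In Case II the lemma applies because $b_0<\eta$. In Case I it applies unless both values equal $\eta_0$. By \eqref{ray0}, that would be (R1).

It remains to consider the term $e^{\ta}$ on $\Sigma_0$. If $a_1\le\xi_0$, it is bounded there by $t^{\xi_0}$. Otherwise we are in Case I, and its edge values satisfy $qa_0-\gamma_0<\eta_0$ and $qa_1-\gamma_1\le\eta_0$. The lemma applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first item follows from Theorems~\ref{teo-sub} and~\ref{teo-res}. In the remaining cases, either $\cF$ contains a point larger than $\eta_*$, or $\cF=\{\eta_*\}$ without resonance. Proposition~\ref{prop-super} or Proposition~\ref{prop-crit} then gives an envelope, and Theorem~\ref{teo-env} applies.
\end{proof}

\section{Examples and limit cases}\label{sec-examples}

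\subsection{A common spatial order}

Let $\beta_1=\beta_2=\beta$ and $n=N/\beta$, so that $\alpha_1\le\alpha_2$. Then $\xi_0=1-\alpha_1$ and
\begin{equation}\label{common}
1-\eta_*=\min\{\alpha_2,\,q\alpha_1,\,(q-1)n\alpha_1\},\qquad1-\bar\eta_j=\frac{q(\alpha_1+p\alpha_j)}{pq-1}-n\alpha_j.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corol}]
If $\alpha_1=\alpha_2$, the three functions $\Lambda_j$ coincide and none of (R1)--(R3) can hold. The condition for global existence is then $\eta_*\le\bar\eta_1$. By \eqref{common} this means $n\ge\frac{q+1}{pq-1}$ and $n\ge\frac{p+1}{pq-1}$.

In the second item, \eqref{explicit} says that $\eta_*<\bar\eta$. So it suffices to show that the constraint given by $\Lambda_3$ is redundant. Let $g=p\eta-(p-1)$. Then $\Lambda_1(\eta)-\Lambda_3(\eta)=q(1-\theta)g$, so $\Lambda_3(\eta)\le\Lambda_1(\eta)$ if $g\ge0$. If $g<0$, then
$$
\theta(p\eta-\delta_2)=\theta g+\alpha_1\big(p-(p-1)n\big)<\alpha_1\le1-\alpha_1=\xi_0,
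$$
and therefore $\Lambda_3(\eta)<\eta_*$.
\end{proof}

We give two examples with $\cL_1=\cL_2=-\Delta$ and both data nontrivial.

\emph{Resonance does occur.} Let $N=3$, $p=2$ and $q=3/2$. By \eqref{common}, $\eta_*=\bar\eta_1=\bar\eta_2=1-\frac34\alpha_1$ whenever $\alpha_1\le\alpha_2$. If $\alpha_1=\alpha_2$, small solutions are global. If $\alpha_1<\alpha_2$, then either $\cF$ is empty or (R3) holds, so all solutions blow up.

\emph{The delayed feedback can set the threshold.} Let $N=2$, $q=2$, $\alpha_1=3/4$ and $\alpha_2=9/10$. Then $\eta_*=1/4$, and the three $\Lambda_j$ have slopes larger than $1$. The conditions $\Lambda_j(\eta_*)\le\eta_*$, $j=1,2,3$, read $p\ge2$, $p\ge21/10$ and $p\ge32/15$. Hence global solutions exist if and only if $p\ge32/15$.

\subsection{A vanishing datum, or a species without memory}

We now allow one of the data to vanish, and one of the orders $\alpha_i$ to be $1$. Put $\alpha_1'=\alpha_1$ if $u_0\not\equiv0$, and $\alpha_1'=1$ otherwise. Define $\alpha_2'$ from $v_0$ in the same way. Replace $\alpha_i$ by $\alpha_i'$ in \eqref{sigma}, and only there, and let $\eta_*$ and $\cF$ be the resulting objects.

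\begin{teo}\label{teo-limit}
In this setting, if $\cF=\emptyset$ and $(u_0,v_0)\ne(0,0)$, the solution blows up in finite time. If $\cF$ contains a point larger than $\eta_*$, the solution is global and bounded for all small data of the given type.
\end{teo}

\begin{proof}
If $\alpha=1$, then $Z_t=Y_t=G_t$, and Lemma~\ref{lem-test} holds with the same proof. For $t/2\le s\le t$, the semigroup property gives $[G_s*g]_r\le\frac2t\int_0^{t/2}[G_\tau*g]_r\,d\tau$. This yields \eqref{resolvent}, and hence Proposition~\ref{prop-linear}.

Suppose that $u_0\equiv0$ and $v_0\not\equiv0$. Then $Q(1,1)>0$, so $P\ge P(1,1)>0$ by \eqref{pointwise}. The opposite case is symmetric. Thus $P\ge ct^{1-\alpha_1'}$ and $Q\ge ct^{1-\alpha_2'}$ in all cases. So \eqref{sources} holds, and the proof of Theorem~\ref{teo-sub} is unchanged.

In the proof of Theorem~\ref{teo-env}, each half of (E2) is used only to bound the corresponding datum. It is therefore enough to have (E2) with $\alpha_i'$ in place of $\alpha_i$. Proposition~\ref{prop-super} provides this, since we still have $\sigma_1\le p\sigma_2$, $\sigma_2\le q\sigma_1$ and $0<\sigma_i\le\alpha_i'\le1$.
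\end{proof}

As an example, take equal orders $\alpha$ and $\beta$, with $n=N/\beta$, and let $u_0\equiv0$. Small solutions are global if
$$
n>\frac{q+1}{pq-1}\qquad\text{and}\qquad n>\frac{p+1}{pq-1}+1-\min\{p,1/\alpha\}.
$$
These conditions hold for $N=\beta=2$, $\alpha=1/2$, $p=4$ and $q=5/4$. For these values $n<\frac{p+1}{pq-1}$. So a small datum $(0,v_0)$ with $v_0\not\equiv0$ gives a global solution, whereas $(u_0,v_0)$ blows up for every $u_0\not\equiv0$, however small.

Theorem~\ref{teo-limit} does not decide the case $\cF=\{\eta_*\}$, where further logarithms may appear. Nor do we treat exponents $p\le1$ or $q\le1$.

\appendix

\section{An integral over a sector}\label{app}

We use the notation of Section~\ref{sec-global}.

\begin{lema}\label{lem-sector}
Let $\mathbf a$ be a monotone triple, let $\Sigma$ be one of the sectors $\Sigma_0,\Sigma_1,\Sigma_2$, and let $D$ be a linear function with $D\le\ta$ on $\Sigma$. Assume one of the following:
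\begin{itemize}
\item[(a)] $\Sigma\ne\Sigma_2$, and $D$ is not identically equal to $\ta$ on $\Sigma$;
\item[(b)] both partial derivatives of $\ta$ are positive on $\Sigma$;
\item[(c)] $\Sigma=\Sigma_2$ and $D(0,1)<0$.
\end{itemize}
Then, with $\Pi=\Sigma\cap([0,T]\times[0,R])$,
$$
\iint_\Pi e^D\le Ce^{\ta(T,R)}\qquad\text{for all }T,R\ge0.
$$
\end{lema}

\begin{proof}
Let $l_1$ be the linear function that agrees with $\ta$ on $\Sigma$. By monotonicity, $l_1\le\ta(T,R)$ on $\Pi$.

In cases (a) and (c), $l_1-D$ is positive on one edge of $\Sigma$, and $l_1$ is positive on the other, away from the origin. Choose a nonzero linear function $l_2$ that vanishes on this second edge and satisfies $0\le l_2\le l_1-D$ on $\Sigma$. Then $l_1$ and $l_2$ are linearly independent. Using them as coordinates,
$$
\iint_\Pi e^D\le C\int_{-\infty}^{\ta(T,R)}\int_0^\infty e^{l_1-l_2}\,dl_2\,dl_1=Ce^{\ta(T,R)}.
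$$

In case (b), write $l_1(T',R')=m_1T'+m_2R'$ with $m_1,m_2>0$. The compact set $\Pi$ is closed under coordinatewise maxima, so it has a greatest element $(T^*,R^*)$. Hence
$$
\iint_\Pi e^D\le\int_{-\infty}^{T^*}\int_{-\infty}^{R^*}e^{l_1}=\frac{e^{l_1(T^*,R^*)}}{m_1m_2}\le\frac{e^{\ta(T,R)}}{m_1m_2}.\qedhere
$$
\end{proof}

\end{document}
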